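\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\tr}{Tr}

\title{A Spectral Threshold for Pseudocores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Roberson's theorem on homomorphisms of strongly regular graphs to regular graphs. Let $G$ be a connected, non-complete $k$-regular graph with second largest eigenvalue $\theta$ and least eigenvalue $\tau$. Suppose $G$ has a vector coloring whose inner products equal $\tau/k$ on edges and are at most $\beta<1$ on all pairs of distinct vertices, and put $\eta=(1-\beta)/(\beta-\tau/k)$. Then $\theta\ge\eta$, and equality forces $G$ to be strongly regular. We prove that whenever $\theta<\eta\sqrt{|\tau|}$, every proper endomorphism of $G$ has a Delsarte coclique as a fiber. Under one further inequality, which strongly regular graphs satisfy, $G$ is a pseudocore. Both conclusions can fail at $\theta=\eta\sqrt{|\tau|}$. We also give a sharp bound on the fibers of a homomorphism between primitive strongly regular graphs with equal adjacency cosines, valid for all values of their non-adjacency cosines.
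\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{homomorphism} $\varphi:G\to H$ is a map on vertices that sends edges to edges. Its \emph{fibers} are the non-empty sets $\varphi^{-1}(y)$, and its \emph{image} is the subgraph induced by $\varphi(V(G))$. We call $\varphi$ a \emph{coloring} if its image is complete. An endomorphism is \emph{proper} if it is not an automorphism. A graph is a \emph{core} if it has no proper endomorphism, and a \emph{pseudocore} if all its proper endomorphisms are colorings. Pseudocores are \emph{core-complete}: they are cores or they retract onto a clique.

Cameron \& Kazanidis~\cite{CK} proved that rank 3 graphs are core-complete and conjectured the same for strongly regular graphs. Godsil \& Royle~\cite{GR} confirmed this for many geometric families, and Roberson~\cite{Rob} settled it with the following theorem. Let $G$ and $H$ be primitive strongly regular graphs with the same adjacency cosine and with non-adjacency cosines $\beta$ and $\beta'$. If $\beta>\beta'$, every homomorphism $G\to H$ is a coloring. If $\beta=\beta'$, it is a coloring or an isomorphism to an induced subgraph. In particular, primitive strongly regular graphs are pseudocores. Roberson also weakened the hypothesis on $H$, but his argument needs $G$ to be strongly regular and gives no conclusion when $\beta<\beta'$.

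Related work has used other strong structural hypotheses. Godsil, Roberson, Rooney, \v{S}\'amal \& Varvitsiotis~\cite{GRRSV} showed that a connected graph is a core if its optimal vector coloring is unique and locally injective. Geertsema, Godsil \& Guo~\cite{GGG} carried Roberson's method over to distance regular graphs. Most recently, Ge, Knauer \& Koolen~\cite{GKK} proved that non-bipartite antipodal distance regular graphs of diameter three or four are pseudocores, and that some Doob graphs are not even core-complete.

In this paper we replace strong regularity by an eigenvalue inequality. Let $G$ be a connected, non-complete $k$-regular graph with second largest eigenvalue $\theta$ and least eigenvalue $\tau$. Assign unit vectors to the vertices of $H$, with inner product $\tau/k$ on edges and at most $\beta<1$ on all pairs of distinct vertices, and put $\eta=(1-\beta)/(\beta-\tau/k)$. If $H$ is strongly regular and we use its cosine matrix, then $\eta$ is the second largest eigenvalue of $H$.

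Our first result (Theorem~\ref{thm:fibers}) is that every fiber of a homomorphism $G\to H$ either attains the ratio bound or is small. It follows that Roberson's theorem holds for every such $G$, with his two cases becoming $\theta<\eta$ and $\theta=\eta$ (Theorem~\ref{thm:regular}). For strongly regular graphs we obtain one statement covering all $\beta$ and $\beta'$: a fiber that is not a Delsarte coclique has at most
\[
\frac{\beta'(1-\beta)}{\beta(1-\beta')}
\]
vertices. This bound is attained by infinitely many homomorphisms with $\beta<\beta'$.

Our main result (Theorem~\ref{thm:main}) concerns $H=G$. Here $\theta\ge\eta$, with equality only for strongly regular graphs. Let $\mu$ be the largest number of common neighbors of two distinct non-adjacent vertices. We show that if
\[
\theta^2<\eta(k-\mu),\qquad\text{and in particular if}\qquad \theta<\eta\sqrt{|\tau|},
\]
then every proper endomorphism has a Delsarte coclique as a fiber. A second inequality, automatic when $\theta=\eta$, then makes $G$ a pseudocore. The threshold is exact: whenever $|\tau|$ is the square of a prime power, there are infinitely many counterexamples in which both displayed inequalities become equalities. As an application, the graph of an arc in $\PG(2,q)$ is a pseudocore if and only if the arc has at least five points.

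From~\cite{Rob} and~\cite{GRRSV} we take the idea of pulling a vector coloring back along a homomorphism to obtain eigenvectors. We replace Roberson's connectivity argument by an inequality for two sets with no edges between them, in the spirit of Haemers~\cite{Hae95}. The main result then follows by applying the usual expander mixing estimate to the vector of fiber sizes.

\subsection{Notation}

Throughout, $G$ is a connected, non-complete $k$-regular graph on $n$ vertices with adjacency matrix $A$. The symbols $\theta$, $\tau$ and $\mu$ have the meanings above, and
\[
t=-\tau,\qquad \alpha=\frac{\tau}{k},\qquad d=\frac{tn}{k+t}.
\]
Since $G$ contains an induced path on three vertices, interlacing gives $0\le\theta<k$ and $t>1$. We write $\one_F$ for the characteristic vector of a set $F$, $\one$ for the all ones vector, and $J$ for the all ones matrix.

\section{Properties of Regular Graphs}\label{sec:prelim}

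\subsection{Cocliques}

The ratio bound says that a coclique of $G$ has at most $d$ vertices, and that if it has exactly $d$, then every vertex outside it has exactly $t$ neighbors in it (see~\cite{Hae21}). A coclique of size $d$ is called a \emph{Delsarte coclique}. We call a fiber \emph{Delsarte} if it is such a coclique.

If $\varphi^{-1}(y)$ is Delsarte, then $y$ is adjacent to every other vertex of the image of $\varphi$. So a homomorphism whose fibers are all Delsarte is a coloring, with $n/d=1-k/\tau$ colors.

\subsection{Vector colorings}\label{subsec:vec}

\begin{definition}
Let $\alpha<\beta<1$. An \emph{$(\alpha,\beta)$-representation} of a graph $H$ is an assignment $y\mapsto p_y$ of real unit vectors to its vertices such that $\ip{p_y}{p_z}=\alpha$ for $y\sim z$, and $\ip{p_y}{p_z}\le\beta$ for all $y\ne z$. Given such a representation, we always write
\[
\eta=\frac{1-\beta}{\beta-\alpha}>0 .
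\]
\end{definition}

Thus every injective strict vector coloring is a representation for some $\beta$. Note that $\eta$ is strictly decreasing in $\beta$.

Suppose $G$ is primitive and strongly regular. The projection onto its $\tau$-eigenspace, scaled to have ones on the diagonal, has entry $\alpha$ on edges and a constant entry $\beta\in(0,1)$ on non-edges. These are the \emph{adjacency} and \emph{non-adjacency cosines} of $G$~\cite{Rob}. This matrix equals $(\beta-\alpha)(\eta I-A)+\beta J$, and it is the Gram matrix of an $(\alpha,\beta)$-representation. It annihilates the $\theta$-eigenvectors and $\one$, so
\begin{equation}\label{eq:srg}
\eta=\theta\qquad\text{and}\qquad \frac{n\theta}{k-\theta}=\frac{1-\beta}{\beta}.
\end{equation}

\section{Properties of Fibers}\label{sec:fibers}

In this section $\varphi:G\to H$ is a homomorphism, and $H$ is any graph with an $(\alpha,\beta)$-representation, where $\alpha=\tau/k$ is determined by $G$. For $y\in V(H)$ define a function on $V(G)$ by
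\[
g_y(u)=\frac{\ip{p_{\varphi(u)}}{p_y}-\alpha}{\beta-\alpha}.
\]
Then $g_y=\eta+1$ on $\varphi^{-1}(y)$ and $g_y\le1$ elsewhere, and $g_y(u)=0$ whenever $\varphi(u)\sim y$. The first lemma restates an observation from~\cite[Section~3]{Rob}.

\begin{lemma}\label{lem:pullback}
For every $y\in V(H)$ we have $(A+tI)g_y=t(\eta+1)\one$, and the entries of $g_y$ sum to $(\eta+1)d$.
\end{lemma}
\begin{proof}
Let $P$ be the matrix with rows $p_{\varphi(u)}$, $u\in V(G)$. Then
\[
\tr\big(P^T(A+tI)P\big)=nk\alpha+nt=0.
\]
As $A+tI$ is positive semidefinite, $(A+tI)P=0$. Since $g_y=(Pp_y-\alpha\one)/(\beta-\alpha)$ and $-(k+t)\alpha=t(1-\alpha)$, the first claim follows. Summing its entries gives the second.
\end{proof}

\begin{lemma}\label{lem:far}
Let $F$ be a fiber that is not Delsarte. Then there is a non-empty set $S\subseteq V(G)\setminus F$ such that no edge joins $S$ to $F$, and every vertex of $S$ has at least $t\eta$ neighbors in $S$. Moreover, $S$ meets no Delsarte fiber.
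\end{lemma}
\begin{proof}
Let $F=\varphi^{-1}(y)$ and $S=\{u\notin F: g_y(u)>0\}$. Since $|F|<d$, the entries of $g_y$ outside $F$ have positive sum, so $S\ne\emptyset$. The function $g_y$ vanishes on neighbors of $F$ and on all Delsarte fibers, so $S$ avoids both. For $u\in S$,
\[
\sum_{w\sim u}g_y(w)=t(\eta+1)-t\,g_y(u)\ge t\eta .
\]
No neighbor of $u$ lies in $F$. Hence each term is at most $1$, and only those with $w\in S$ are positive.
\end{proof}

The next lemma is the key inequality. We state it for a general regular graph because we will also apply it to a subgraph of $G$.

\begin{lemma}\label{lem:key}
Let $t,\eta>0$ and $0\le\theta<r$. Let $X$ be an $r$-regular graph on $N$ vertices whose adjacency matrix $B$ has second largest eigenvalue at most $\theta$ and least eigenvalue at least $-t$. Let $F$ and $S$ be disjoint non-empty sets with no edges between them. Suppose $F$ is a coclique and every vertex of $S$ has at least $t\eta$ neighbors in $S$. Then
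\[
\|B\one_F\|^2\le\frac{\theta}{\eta}\,r|F|
\qquad\text{and}\qquad
\eta(r-\theta)|F|\le\theta(r-t\eta)\frac{N}{r+t}.
\]
\end{lemma}
\begin{proof}
Put $x=|F|$, $s=r/t$, $c=(r-\theta)/N>0$ and $m=\|B\one_F\|^2/(rx)$. The matrix $L=\theta I-B+cJ$ is positive semidefinite and commutes with $B+tI$. Therefore
\begin{equation}\label{eq:product}
(B+tI)L=-B^2+(\theta-t)B+\theta tI+c(r+t)J
\end{equation}
is positive semidefinite. Evaluating this form at $\one_F$ and dividing by $tx$ gives
\begin{equation}\label{eq:one}
sm-\theta\le(s+1)cx .
\end{equation}

Next, we have
\[
\one_F^TL\one_F=x(\theta+cx),\qquad \one_F^TL\one_S=cx|S|,\qquad \one_S^TL\one_S\le|S|(\theta-t\eta+c|S|).
\]
The Cauchy--Schwarz inequality for $L$ gives $c^2x|S|\le(\theta+cx)(\theta-t\eta+c|S|)$, that is,
\[
(t\eta-\theta)(\theta+cx)\le\theta c|S| .
\]
The entries of $B\one_F$ sum to $rx$, so at least $(rx)^2/\|B\one_F\|^2=rx/m$ vertices have a neighbor in $F$. These lie in neither $F$ nor $S$, so $|S|\le N-x-rx/m$. Substituting this, using $cN=r-\theta$, and dividing by $t$, we get
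\begin{equation}\label{eq:two}
cx\Big(\eta+\frac{\theta s}{m}\Big)\le\theta(s-\eta).
\end{equation}

Eliminating $cx$ between \eqref{eq:one} and \eqref{eq:two} yields
\[
0\ge(sm-\theta)(\eta m+\theta s)-(s+1)\theta(s-\eta)m=s(m+\theta)(\eta m-\theta).
\]
Hence $m\le\theta/\eta$, which is the first claim. Now $\theta s/m\ge\eta s$, so \eqref{eq:two} gives $cx\eta(s+1)\le\theta(s-\eta)$, which is the second.
\end{proof}

\begin{theorem}\label{thm:fibers}
Every fiber $F$ of $\varphi$ is either Delsarte or satisfies
\[
|F|\le\frac{\beta}{1-\beta}\cdot\frac{n\theta}{k-\theta}
\qquad\text{and}\qquad
\|A\one_F\|^2\le\frac{\theta}{\eta}\,k|F| .
\]
In the latter case $\theta\ge\eta$.
\end{theorem}
\begin{proof}
Apply Lemmas~\ref{lem:far} and~\ref{lem:key} with $X=G$, and note that
\begin{equation}\label{eq:odds}
\frac{k-t\eta}{\eta(k+t)}=\frac{\beta}{1-\beta}.
\end{equation}
The entries of $A\one_F$ are integers with sum $k|F|$, so $\|A\one_F\|^2\ge k|F|$ and $\theta\ge\eta$.
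\end{proof}

We can now remove strong regularity from Roberson's theorem.

\begin{theorem}\label{thm:regular}
The following hold:
\begin{enumerate}
\item If $\theta<\eta$, then $\varphi$ is a coloring.
\item If $\theta=\eta$, then either $\varphi$ is a coloring, or $G$ is strongly regular and $\varphi$ is an isomorphism to an induced subgraph of $H$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $\theta<\eta$, all fibers are Delsarte by Theorem~\ref{thm:fibers}. Suppose $\theta=\eta$ and let $F$ be a fiber that is not Delsarte. Put $s=k/t$, so that $n=(s+1)d$. By Theorem~\ref{thm:fibers} and \eqref{eq:odds},
\[
1\le|F|\le\frac{(s-\theta)d}{k-\theta}.
\]
On the other hand, for $X=G$ every diagonal entry of the positive semidefinite matrix~\eqref{eq:product} equals $t\big((k-\theta)/d-(s-\theta)\big)$. It follows that
\begin{equation}\label{eq:tight}
(s-\theta)d=k-\theta ,
\end{equation}
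that $F=\{v\}$ for some $v$, and that the matrix~\eqref{eq:product} is zero. Thus $A^2$ lies in the span of $I,A,J$, and $G$ is strongly regular.

By Lemma~\ref{lem:pullback}, the values of $g_{\varphi(v)}$ on the $n-1-k$ non-neighbors of $v$ sum to $(\theta+1)(d-1)$. This equals $n-1-k$ by~\eqref{eq:tight}. Each value is at most $1$, so all of them equal $1$. Hence no non-neighbor of $v$ is mapped to $\varphi(v)$ or to a neighbor of $\varphi(v)$.

If there were a Delsarte fiber, then $v$ would be adjacent to all of it, giving $d=t$. Then \eqref{eq:tight} would give $\theta t=\theta$, which is impossible as $\theta>0$ and $t>1$. So the argument above applies to every fiber, and $\varphi$ is injective and preserves non-adjacency.
\end{proof}

By~\eqref{eq:srg}, Roberson's theorem is the special case where $G$ is strongly regular, and so is his extension to $(\alpha,\beta')$-graphs $H$. Combining Theorem~\ref{thm:fibers} with~\eqref{eq:srg} also covers the range that he left out:

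\begin{corollary}\label{cor:srg}
Let $G$ and $H$ be primitive strongly regular graphs with the same adjacency cosine, and with non-adjacency cosines $\beta$ and $\beta'$ respectively. Then every fiber of a homomorphism $G\to H$ is Delsarte or has size at most
\[
\frac{\beta'(1-\beta)}{\beta(1-\beta')}.
\]
\end{corollary}

\section{The Threshold for Pseudocores}\label{sec:threshold}

When $\theta>\eta$, Theorem~\ref{thm:fibers} no longer forces the small fibers to be single vertices. It does force each of them to have a large neighborhood, and this makes the image too dense to fit inside a graph with small second eigenvalue.

\begin{theorem}\label{thm:two}
Let $H$ be a $k$-regular graph on $n$ vertices with second largest eigenvalue $\theta_H$ and an $(\alpha,\beta)$-representation. If
\[
\theta\,\theta_H<\eta(k-\mu),
\]
then every homomorphism $G\to H$ is an isomorphism or has a Delsarte fiber.
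\end{theorem}
\begin{proof}
Let $\varphi$ have no Delsarte fiber. Then $\theta\ge\eta>0$, and we put $\lambda=\eta(k-\mu)/\theta>\theta_H$. Let $x_y=|\varphi^{-1}(y)|$ for $y\in V(H)$, and let $A_H$ be the adjacency matrix of $H$.

Fix a fiber $F=\varphi^{-1}(y)$ and put $Q=\|A\one_F\|^2$. Counting common neighbors of pairs in $F$ gives $Q\le kx_y+\mu x_y(x_y-1)$, so
\[
kx_y^2-Q\ge(k-\mu)x_y(x_y-1).
\]
At least $(kx_y)^2/Q$ vertices of $G$ have a neighbor in $F$, and all of them are mapped to neighbors of $y$. Since $Q\le\theta kx_y/\eta$ by Theorem~\ref{thm:fibers},
\[
(A_Hx)_y\ge\frac{k^2x_y^2}{Q}=k+\frac{k(kx_y^2-Q)}{Q}\ge k+\lambda(x_y-1).
\]
Multiply by $x_y$ and sum over the image. As $\sum_yx_y=n$, we obtain
\[
x^TA_Hx\ge kn+\lambda(\|x\|^2-n).
\]
However, $x-\one$ is orthogonal to $\one$ and has squared norm $\|x\|^2-n$, so
\[
x^TA_Hx\le kn+\theta_H(\|x\|^2-n).
\]
Therefore $x=\one$ and $\varphi$ is a bijection. Since $G$ and $H$ have equally many edges, it is an isomorphism.
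\end{proof}

For endomorphisms we need two more lemmas. The first bounds $\mu$, and the second rules out a mixture of the two kinds of fibers.

\begin{lemma}\label{lem:mu}
If $G$ has an $(\alpha,\beta)$-representation, then $k-\mu\ge t\eta$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:pullback} to the identity map. For distinct non-adjacent vertices $u$ and $v$,
\[
\sum_{w\sim v}g_u(w)=t(\eta+1)-t\,g_u(v)\ge t\eta.
\]
Each term is at most $1$, and those with $w\sim u$ vanish. So at least $t\eta$ neighbors of $v$ are not adjacent to $u$.
\end{proof}

\begin{lemma}\label{lem:mixed}
Suppose $G$ has an $(\alpha,\beta)$-representation with
\begin{equation}\label{eq:side}
(k-t)(\theta-\eta)<(t-1)\theta\eta .
\end{equation}
If one fiber of an endomorphism of $G$ is Delsarte, then all of its fibers are.
\end{lemma}
\begin{proof}
Suppose the endomorphism $\varphi$ has exactly $j\ge1$ Delsarte fibers $F_i=\varphi^{-1}(y_i)$, and that the set $U$ of remaining vertices is non-empty. Then $\theta\ge\eta$ by Theorem~\ref{thm:fibers}. The subgraph $X$ induced by $U$ is regular of degree $r=k-jt$, and it has $N=n-jd=(r+t)d/t$ vertices. Let $Y=\varphi(U)$. The vertices $y_1,\dots,y_j$ form a clique, and each is adjacent to all of $Y$.

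We claim that some fiber $F\subseteq U$ has $|F|\ge d/t$. There are two cases.

First suppose that each $F_i$ contains one of $y_1,\dots,y_j$. Then each contains exactly one, and $Y\subseteq U$ because the $F_i$ are cocliques. The vertex $y_1$ lies in one of the $F_i$ and has $t$ neighbors in each of the others. So it has $k-(j-1)t=r+t$ neighbors in $U$. Thus $|Y|\le r+t$, and some fiber in $U$ has size at least $N/(r+t)=d/t$.

Now suppose that some $F_i$ contains none of $y_1,\dots,y_j$. Every vertex outside $F_i$ has a neighbor in $F_i$, so $g_{y_i}=(\eta+1)\one_{F_i}$. The corresponding function for the endomorphism $\varphi\circ\varphi$ is $g_{y_i}\circ\varphi$. By Lemma~\ref{lem:pullback} its entries sum to $(\eta+1)d$, so $|\varphi^{-1}(F_i)|=d$. The vertices of the image of $\varphi$ that lie in $F_i$ belong to $Y$, so they are neighbors of $y_1\notin F_i$. There are therefore at most $t$ of them, and one has a fiber of size at least $d/t$. This proves the claim.

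The set $S$ given by Lemma~\ref{lem:far} for $F$ lies in $U$, so $r\ge t\eta$. By interlacing, $X$ has second largest eigenvalue at most $\theta$ and least eigenvalue at least $-t$. If $r>\theta$, then Lemma~\ref{lem:key} and $|F|\ge N/(r+t)$ give
\[
\eta(r-\theta)\le\theta(r-t\eta).
\]
This also holds if $r\le\theta$, since the right side is non-negative. Rearranging gives $(t-1)\theta\eta\le r(\theta-\eta)\le(k-t)(\theta-\eta)$, contrary to~\eqref{eq:side}.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $G$ be a connected, non-complete $k$-regular graph with a $(\tau/k,\beta)$-representation. Suppose that $\theta^2<\eta(k-\mu)$, which is the case whenever $\theta<\eta\sqrt{|\tau|}$. Then the following hold:
\begin{enumerate}
\item Every proper endomorphism of $G$ has a Delsarte fiber.
\item If \eqref{eq:side} holds, then $G$ is a pseudocore.
\item If $G$ is vertex transitive, then $G$ is core-complete.
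\end{enumerate}
\end{theorem}
\begin{proof}
Lemma~\ref{lem:mu} shows that $\theta<\eta\sqrt t$ implies $\theta^2<\eta(k-\mu)$. The first claim is Theorem~\ref{thm:two} with $H=G$, and the second then follows from Lemma~\ref{lem:mixed}.

For the third, suppose $G$ is not a core. A retraction onto its core is proper, so it has a Delsarte fiber. Hence some vertex of the core is adjacent to all the others. The core of a vertex transitive graph is vertex transitive~\cite[Chapter~6]{AGT}, so it is complete.
\end{proof}

A primitive strongly regular graph has $\theta=\eta$ and $t>1$, so it satisfies both $\theta<\eta\sqrt t$ and~\eqref{eq:side}. Conversely, Theorem~\ref{thm:regular} applied to the identity map shows that $\theta>\eta$ for every representation of a graph that is not strongly regular.

For distance regular graphs the hypotheses can be read off from the intersection array. We record the case of diameter three.

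\begin{corollary}\label{cor:drg}
Let $G$ be distance regular of diameter three and put $\eta=b_1/(t-1)-1$. If $\theta^2<\eta(k-c_2)$ and \eqref{eq:side} holds, then $G$ is a pseudocore.
\end{corollary}
\begin{proof}
The cosines $w_i$ of the $\tau$-eigenspace satisfy $w_1=\alpha$, $w_3<0<w_2$ and $1+a_1w_1+b_1w_2=\tau w_1$~\cite[Section~4.1]{BCN}. The last equation rearranges to $(1-w_2)/(w_2-w_1)=b_1/(t-1)-1$. This is positive by hypothesis, so $w_2<1$ and we may take $\beta=w_2$. Finally, $\mu=c_2$.
\end{proof}

\section{Examples and Sharpness}\label{sec:examples}

Let $K$ be a set of $\kappa$ points of $\PG(2,q)$, not all collinear. Let $\Gamma(K)$ be the graph on $\F_q^3$ in which $u\sim v$ when $u-v$ spans a point of $K$. It is connected of degree $k=\kappa(q-1)$. Summing characters shows that its other eigenvalues are $q|\ell\cap K|-\kappa$, where $\ell$ ranges over the lines. Call $\ell$ \emph{external} if it misses $K$. If external lines exist, then $t=\kappa$, $\alpha=-1/(q-1)$ and $d=q^2$.

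\begin{lemma}\label{lem:random}
Let $0<\rho<1$. Suppose a random external line $\ell$ contains each point with probability at most $\rho$. Then $\Gamma(K)$ has an $(\alpha,\beta)$-representation with $\eta=1/\rho-1$.
\end{lemma}
\begin{proof}
Regard $\ell$ as a two-dimensional subspace, and assign the $q$ vertices of a regular simplex to its cosets. Averaging the resulting Gram matrices gives a positive semidefinite matrix with entries $\alpha+(1-\alpha)\Pr[u-v\in\ell]$. Take $\beta=\alpha+(1-\alpha)\rho$.
\end{proof}

\subsection{The threshold is exact}

\begin{theorem}\label{thm:sharp}
For every prime power $m$ there are infinitely many graphs with $\tau=-m^2$ and a $(\tau/k,\beta)$-representation satisfying \eqref{eq:side} and
\[
\theta^2=\eta^2|\tau|=\eta(k-\mu),
\]
which have a proper endomorphism that is not a coloring and has no Delsarte fiber.
\end{theorem}
\begin{proof}
Let $q=m^e$ with $e\ge3$, and let $\Pi=\PG(2,m)$ be the standard subplane of $\PG(2,q)$. Call a line meeting $\Pi$ in $m+1$ points a \emph{subline}. Fix a subline $\ell_\infty$ and let $K=\Pi\setminus\ell_\infty$. Then $t=m^2$ and $\theta=m(q-m)$.

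Put $w=(q-m^2)/(q-2m)$, so that $0<w\le1$. Give weight $1$ to the lines missing $\Pi$, weight $w$ to the external lines meeting $\Pi$ in exactly one point, and weight $0$ to $\ell_\infty$. A point outside $\Pi$ lies on at most one subline. So the total weight of the external lines through a point $P\notin K$ is
\[
\begin{cases}
(q-m)w & \text{if } P\in\Pi\cap\ell_\infty,\\
q-m^2+mw & \text{if } P\notin\Pi \text{ lies on a subline other than } \ell_\infty,\\
q-m^2 & \text{if } P\in\ell_\infty\setminus\Pi,\\
q-m^2-m+(m+1)w & \text{if } P \text{ lies on no subline.}
\end{cases}
\]
The first two values are equal, say to $W$, and the other two are at most $W$. Fix a subline $\ell\ne\ell_\infty$. Each external line meets $\ell$ in exactly one of its $q+1-m$ points outside $K$, so the total weight is $(q+1-m)W$. Lemma~\ref{lem:random} now gives $\eta=q-m$, whence $\theta^2=\eta^2t$. Inequality~\eqref{eq:side} reduces to $m^2-m<q$, which is true.

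Choose $P\in\Pi\cap\ell_\infty$ not on $\ell$. The linear projection of $\F_q^3$ onto $\ell$ with kernel $P$ maps $K$ onto $K\cap\ell$, so it is an endomorphism. Its fibers have size $q<d$. Its image has $q^2$ vertices and degree $m(q-1)$, so it is not complete. Finally, Theorem~\ref{thm:main} and Lemma~\ref{lem:mu} force $\theta^2\ge\eta(k-\mu)\ge\eta^2t=\theta^2$.
\end{proof}

Corollary~\ref{cor:srg} is sharp as well. By \eqref{eq:srg} and~\eqref{eq:odds}, its bound equals
\[
\frac{\theta(s-\theta_H)}{\theta_H(s-\theta)},\qquad s=k/t.
\]
Let $q\ge4$ be even and let $K$ be a hyperoval. Then $\Gamma(K)$ is strongly regular with $\theta=q-2$ and $s=q-1$. A point $P\notin K$ lies on $(q+2)/2$ secants, so the quotient by $P$ maps $\Gamma(K)$ onto the graph $H$ of a net of order $q$ with $(q+2)/2$ parallel classes. This is a primitive strongly regular graph with the same adjacency cosine and with $\theta_H=(q-2)/2$. The bound equals $q$, which is the size of every fiber.

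\subsection{Arcs}

An \emph{arc} is a set of points with no three collinear. For an arc $K$ with at least three points, $\Gamma(K)$ has four distinct eigenvalues unless $K$ is a hyperoval. It also has proper endomorphisms, namely the colorings given by external lines. Theorem~\ref{thm:main} decides exactly when there are no others.

\begin{theorem}\label{thm:arcs}
Let $K$ be an arc of $\kappa\ge3$ points in $\PG(2,q)$. Then $\Gamma(K)$ is a pseudocore if and only if $\kappa\ge5$.
\end{theorem}
\begin{proof}
If $\kappa\le4$, then $K$ lies on two lines meeting in a point $P\notin K$. Projecting from $P$ onto a secant not through $P$ is a retraction onto $K_q\,\square\,K_q$, which is not complete.

Let $\kappa\ge5$, so that $q\ge4$, $t=\kappa$ and $\theta=2q-\kappa>0$. The number of external lines is
\[
E=q^2+q+1-\kappa(q+1)+\binom{\kappa}{2},
\]
and a point lies on at most $q+1-\lceil\kappa/2\rceil$ of them. We apply Lemma~\ref{lem:random} to the uniform distribution and put $M=\theta/\eta$. By Theorem~\ref{thm:main} it suffices to show that
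\[
M^2<\kappa\qquad\text{and}\qquad \frac{(M-1)(q-2)}{\theta}<1-\frac1\kappa ,
\]
the second inequality being~\eqref{eq:side}.

For $\kappa=5$ take $\rho=(q-2)/E$. Then
\[
M=2+\frac{q-6}{q^2-5q+8}<\frac{11}{5}<\sqrt5 .
\]
Also $(q-2)/\theta\le2/3$, so $(M-1)(q-2)/\theta<4/5$.

For $\kappa\ge6$ take $\rho=(q+1-\kappa/2)/E$ and put $b=\kappa-4\ge2$. Then
\[
M=\frac{2\theta(\theta+2)}{\theta^2+b(b+4)}\le\frac{2\theta(\theta+2)}{\theta^2+12}<\frac73<\sqrt6 .
\]
Since $q-2=(\theta+b)/2$,
\[
\frac{(M-1)(q-2)}{\theta}=\frac{(\theta^2-b^2)(\theta+b+4)}{2\theta\big(\theta^2+b(b+4)\big)}
\le\frac{\theta^2+\theta(b+4)}{2\big(\theta^2+b(b+4)\big)}<\frac56 .
\]
The last step uses $\theta(b+4)\le\frac23\theta^2+\frac38(b+4)^2<\frac23\theta^2+\frac53b(b+4)$.
\end{proof}

\section{Discussion}

The first hypothesis of Theorem~\ref{thm:main} cannot be relaxed to a non-strict inequality, but the status of~\eqref{eq:side} is less clear. We use it only to exclude endomorphisms that have some Delsarte fibers and some small ones. We do not know whether $\theta<\eta\sqrt{|\tau|}$ alone makes $G$ a pseudocore. Any counterexample would have to map into the closed neighborhood of one of its own vertices.

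Corollary~\ref{cor:drg} complements the results of~\cite{GKK}, since it does not require $G$ to be antipodal. For example, the point graph of a generalized hexagon of order $(q,q)$ has $k=q(q+1)$, $t=q+1$, $\theta=2q-1$, $\eta=q-1$ and $c_2=1$, and both inequalities hold for $q\ge4$. It does not cover every distance regular graph of diameter three, and some restriction is needed because the Hamming graphs $H(3,q)$ are not pseudocores. Our methods do not settle the question in~\cite{GKK} of whether all distance regular graphs of odd diameter are core-complete.

\begin{thebibliography}{99}

\bibitem{BCN} A.~E. Brouwer, A.~M. Cohen, and A.~Neumaier. \emph{Distance-Regular Graphs}. Springer, 1989.

\bibitem{CK} P.~J. Cameron and P.~A. Kazanidis. Cores of symmetric graphs. \emph{J. Aust. Math. Soc.} 85 (2008), 145--154.

\bibitem{GKK} H.-J. Ge, K.~Knauer, and J.~H. Koolen. Cores and endomorphisms of distance-regular graphs of small diameter. arXiv:2611.39247, 2026.

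\bibitem{GGG} A.~Geertsema, C.~Godsil, and K.~Guo. On cores of distance-regular graphs. arXiv:2504.00129, 2025.

\bibitem{GRRSV} C.~Godsil, D.~E. Roberson, B.~Rooney, R.~\v{S}\'amal, and A.~Varvitsiotis. Graph homomorphisms via vector colorings. \emph{European J. Combin.} 79 (2019). arXiv:1610.10002.

\bibitem{AGT} C.~Godsil and G.~Royle. \emph{Algebraic Graph Theory}. Springer, 2001.

\bibitem{GR} C.~Godsil and G.~F. Royle. Cores of geometric graphs. \emph{Ann. Comb.} 15 (2011), 267--276.

\bibitem{Hae95} W.~H. Haemers. Interlacing eigenvalues and graphs. \emph{Linear Algebra Appl.} 226--228 (1995), 593--616.

\bibitem{Hae21} W.~H. Haemers. Hoffman's ratio bound. \emph{Linear Algebra Appl.} 617 (2021). arXiv:2102.05529.

\bibitem{Rob} D.~E. Roberson. Homomorphisms of strongly regular graphs. \emph{Algebraic Combinatorics} 2 (2019), 481--497. arXiv:1601.00969.

\end{thebibliography}

\end{document}
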